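\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{2.2ex\@plus .2ex}%
  {\centering\normalfont\scshape}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\scshape\large The Krein--Milman Theorem Can Fail without Needlepoints}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

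\begin{quote}
\small
\noindent{\scshape Abstract.} We construct a closed subspace of $L^p(0,1)$,
the same for all $0\le p<1$, which has no nonzero needlepoint and in which
every point lies in a compact convex set without extreme points. Thus
needlepoints, on which Roberts's counterexample to the Krein--Milman theorem
rests, are not necessary for the failure of that theorem. They are excluded by
a uniform inequality. It passes to all ultrapowers and allows the segment in
the definition of a needlepoint to be replaced by any finite-dimensional
subspace. The method also gives a compact convex set without extreme points
whose continuous affine self-maps all have the form $x\mapsto\lambda x+b$.
\end{quote}

\section{Introduction}\label{sec:intro}

In the theorem of Krein and Milman \cite{KM40}, the extreme points of a compact
convex set are found by maximizing continuous linear functionals. A space which
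is not locally convex may have no such functionals except zero, and Roberts
showed that the extreme points may then disappear as well \cite{Ro77}. One would
like to recognize the spaces in which this happens.

Two conditions are known. Both concern vectors $x$ which are limits of
arithmetic means of arbitrarily small vectors. Such an $x$ is approachable if
the convex hulls of the small vectors can be kept bounded, and it is a
needlepoint if they can be made to shrink to the segment $[0,x]$. Roberts's
theorem gives a compact convex set without extreme points in every nonzero
separable $F$-space consisting of needlepoints \cite[Theorem~9.4]{KPR84}.
Kalton proved that a space containing such a set has a nonzero approachable
point \cite[Theorem~1]{Ka80}. Kalton and Peck asked whether the two kinds of
points are the same \cite[Section~5]{KP80}. A positive answer would have shown
that the Krein--Milman theorem cannot fail in the absence of needlepoints.

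Ji and Cui recently proved that an Orlicz space on $(0,1)$ fails the
Krein--Milman theorem exactly when it has a nonzero needlepoint
\cite[Theorems~1.1 and~1.2]{JC26}. They also answered the question of Kalton and
Peck, by a space with a line of approachable points and no nonzero needlepoint
\cite[Theorem~1.3]{JC26}. The Krein--Milman theorem holds in that space. Both
results are therefore consistent with a converse to Roberts's theorem. We show
that there is no such converse, even for subspaces of $L^p$.

{\renewcommand{\thefootnote}{}\footnotetext{\textit{2020 Mathematics Subject
Classification.} Primary 46A55; Secondary 46A16, 46E30, 60G50.\\
\textit{Key words and phrases.} Krein--Milman theorem, needlepoint,
compact convex set, quasi-Banach space, rigid space.}}

Scalars are real. We write $L^p=L^p(0,1)$, give $L^0$ the topology of
convergence in measure, and abbreviate $\|\cdot\|_{1/2}$ to $\|\cdot\|$. The
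sets $\mathcal A(X)$ of approachable points and $\mathcal N(X)$ of needlepoints
are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
There is a closed subspace $X$ of $L^0$, contained in $L^p$ for every $p<1$, on
which the topologies of the spaces $L^p$, $0\le p<1$, coincide, such that
\[
  \mathcal N(X)=\{0\}
\]
and every point of $X$ belongs to a compact absolutely convex subset of $X$
without extreme points. Moreover $\mathcal A(X)=X$.
\end{theorem}

If an Orlicz function satisfies $\Phi(t)=O(t^p)$ at infinity for some $p<1$,
then $L^p\subset L^\Phi\subset L^0$ continuously, so $X$ is a closed subspace of
$L^\Phi$. Hence the criterion of Ji and Cui does not pass from Orlicz spaces to
their closed subspaces. The absence of needlepoints comes from the following
inequality.

\begin{theorem}\label{thm:flat}
The space $X$ can be chosen so that, for every $d$, there is a constant $C_d$
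with
\begin{equation}\label{eq:flat}
  \max_{y\in\co G}\|y\|\le
  C_d\Bigl(\max_{g\in G}\|g\|+\max_{y\in\co G}\dist(y,E)\Bigr)
\end{equation}
for all nonempty finite sets $G\subset X$ and all subspaces $E\subset X$ of
dimension at most $d$.
\end{theorem}

Thus unit vectors of $X$ do not have needles even of a certain fixed thickness,
and nothing is gained by replacing the segment with a finite-dimensional body.
Up to a change of constants, \eqref{eq:flat} holds in every quasi-Banach space
whose finite-dimensional subspaces embed in $X$ with bounded distortion. No such
space, and in particular no ultrapower of $X$, has a nonzero needlepoint.

The proof replaces the segment by a curve. The space carries an increasing
family of projections $P_u$ running from $0$ to the identity. Every $x$ is a
mean of small vectors whose convex hull is close to the convex hull of the curve
$u\mapsto P_ux$. The latter hull is totally bounded, and this suffices for
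Roberts's iteration. The main step is to show that the curve cannot be
straightened. For any finite family and any $u$, a sampling procedure gives a
convex combination whose part to the left of $u$ is as large as possible, up to
a constant, while its part to the right of $u$ is still as small as the members
of the family.

A simpler form of the construction gives a second kind of compact convex set.

\begin{theorem}\label{thm:rigid}
There is a nonempty absolutely convex set $K$, compact in $L^p$ for every
$0\le p<1$ and without extreme points, such that every continuous affine map of
$K$ into its closed linear span has the form $x\mapsto\lambda x+b$ with
$\lambda\in\R$.
\end{theorem}

Kalton and Roberts constructed a closed subspace of $L^0$ on which every
operator is a scalar \cite{KR81}, and Sisson constructed such a rigid space
which is the domain of a nonzero compact operator \cite{Si95}. In
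Theorem~\ref{thm:rigid} the map need only be defined and continuous on one
compact set. From \cite{KR81} we take the idea of multiplying earlier vectors by
independent heavy-tailed variables with rapidly changing parameters. Our almost
additive functionals are truncations of Ribe's functional \cite{Ri79}, and their
realization by random variables is in the spirit of \cite{Ka81}.

\section{Preliminaries}\label{sec:prelim}

We shall constantly use the inequalities
\begin{equation}\label{eq:triangle}
  \Bigl\|\sum_{i=1}^k x_i\Bigr\|^{1/2}\le\sum_{i=1}^k\|x_i\|^{1/2},
  \qquad
  \Bigl\|\sum_{i=1}^k x_i\Bigr\|\le k\sum_{i=1}^k\|x_i\|.
\end{equation}
A \emph{mean of $k$ elements} of a set is an arithmetic mean in which
repetitions are allowed. It is also a mean of $k'$ elements whenever $k$ divides
$k'$. A map $F$ is \emph{homogeneous} if $F(tx)=tF(x)$ for all real $t$.
\emph{Random vectors} are defined on auxiliary finite probability spaces, and
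$\E$ denotes expectation on these spaces. A \emph{copy} of a random vector is a
random vector with the same law. Lebesgue measure is denoted by $\mu$.

\begin{definition}[see \cite{Ka80,KP80}]\label{def:points}
Let $x$ be a point of a quasi-Banach space $Y$ with unit ball $B_Y$. Suppose
that for each $\varepsilon>0$ there is a finite family
$G_\varepsilon\subset\varepsilon B_Y$ whose arithmetic mean lies in
$x+\varepsilon B_Y$. We call $x$ \emph{approachable}, and write
$x\in\mathcal A(Y)$, if the families can be chosen with their absolutely convex
hulls in one bounded set. We call $x$ a \emph{needlepoint}, and write
$x\in\mathcal N(Y)$, if they can be chosen with
$\co G_\varepsilon\subset[0,x]+\varepsilon B_Y$.
\end{definition}

In $\R^n$ let $|b|_1$ be the $\ell_1$-norm, $e_j$ the unit vectors and $\bar e$
their mean. The $i$th functional in the next lemma does not react to the
averaging of $k_{i-1}$ vectors, and has finished reacting once $k_i$ independent
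samples have been averaged.

\begin{lemma}\label{lem:F}
Let $1/2\le p<1$ and $\delta>0$, and let $R,k_0$ be positive integers. There are
an integer $n\ge2$, continuous homogeneous functions $F_i:\R^n\to\R$, linear
maps $S_i:\R^n\to L^\infty$ and positive integers $k_i$ divisible by $k_{i-1}$,
for $1\le i\le R$, with the following properties.
\begin{enumerate}
\item[(F1)] $|F_i(b)|\le|b|_1$, $F_i(e_j)=0$ and $F_i(\bar e)=1$. If $b\ge0$,
then $F_1(b)\ge\dots\ge F_R(b)\ge0$.
\item[(F2)] $\|S_ib-F_i(b)\|_p\le\delta|b|_1$.
\item[(F3)] If $k\le k_{i-1}$, then
$|F_i(\sum_{l\le k}b_l)-\sum_{l\le k}F_i(b_l)|\le\delta\sum_{l\le k}|b_l|_1$.
\item[(F4)] If $b$ is the mean of $k\ge k_i$ independent copies of a random
vector $\beta$ with $|\beta|_1\le1$, then $\E|F_i(b)-F_i(\E\beta)|\le\delta$.
\end{enumerate}
\end{lemma}

\emph{Proof.} For $T\ge1$ let $Y_j$ be independent variables on $(0,1)$ with
density $1/(Ty^2)$ on $[1,e^T]$ and the remaining mass at zero. Put
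\[
  Sb=\sum_jb_jY_j,\qquad
  F(b)=\sum_{b_j\ne0}b_j\min\Bigl\{1,\frac1T\ln\frac{|b|_1}{|b_j|}\Bigr\}.
\]
Let $|b|_1=1$. The sum $U=\sum_jb_jY_j\chi_{\{|b_j|Y_j\le1\}}$ has integral
$F(b)$ and variance at most $\sum_j|b_j|/T=1/T$. Also
\[
  \|Sb-U\|_p^p\le\frac1T\sum_{b_j\ne0}|b_j|^p\int_{1/|b_j|}^\infty y^{p-2}\,dy
  =\frac1{(1-p)T}.
\]
Hence $\|Sb-F(b)\|_p\le\sigma(T)|b|_1$ for all $b$, where $\sigma(T)$ is
independent of $n$ and tends to zero as $T\to\infty$. The difference in (F3),
regarded as a constant function, is a signed sum of $k+1$ such errors. By
\eqref{eq:triangle} it is at most $2(k+1)\sigma(T)\sum_l|b_l|_1$. In the
situation of (F4), independence and $\|S\beta\|_2\le e^T$ give
\[
  \E|F(b)-F(\E\beta)|\le6\sigma(T)+3\,\E\|S(b-\E\beta)\|_2
  \le6\sigma(T)+3e^Tk^{-1/2}.
\]
Starting from $T_0=1$, choose successively $T_i>T_{i-1}$ with
$12(k_{i-1}+1)\sigma(T_i)\le\delta$ and a multiple $k_i$ of $k_{i-1}$ with
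$6e^{T_i}k_i^{-1/2}\le\delta$. Let $F_i,S_i$ correspond to $T_i$ and take
$n\ge e^{T_R}$. Property (F1) follows from the formula for $F$. \qed

From now on an \emph{interval} is a set $[s,t)\subset[0,1)$ with dyadic rational
endpoints, and $\cD$ is the algebra spanned by the indicators of intervals. For
$1/2\le\theta\le3/4$ and $f\in\cD$ put
\[
  |f|_\theta=\inf\Bigl\{\sum_l|c_l|\mu(I_l)^\theta:
  f=\sum_lc_l\chi_{I_l}\Bigr\},
\]
the infimum being over finite sums. This quantity decreases as $\theta$
increases. For every nonempty interval $I$,
\begin{equation}\label{eq:average}
  |\chi_If|_\theta\le|f|_\theta,\qquad
  \frac1{\mu(I)}\int_I|f|\,d\mu\le\mu(I)^{-\theta}|f|_\theta,
\end{equation}
the second inequality because
$\mu(I\cap I')\le\mu(I)^{1-\theta}\mu(I')^\theta$. The next lemma is a predual
form of Ciesielski's theorem \cite{Ci60}.

\begin{lemma}\label{lem:haar}
There is a linear map $H_\theta$ from $\cD$ to the finitely supported sequences
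such that $|f|_\theta\le|H_\theta f|_1\le40|f|_\theta$.
\end{lemma}

\emph{Proof.} Expand $f=c_0+\sum_\Delta c_\Delta h_\Delta$ in the Haar functions
with values $\pm1$ on the dyadic intervals $\Delta$. Let $H_\theta f$ consist of
$c_0$ and the numbers $2\mu(\Delta)^\theta c_\Delta$. The first inequality
follows from $|h_\Delta|_\theta\le2\mu(\Delta)^\theta$. For the second, let
$f=\chi_I$ and $\ell=\mu(I)$. In generation $k$ at most two coefficients are
nonzero, and their moduli are at most $\min\{1,2^k\ell\}$. Therefore
\[
  |H_\theta\chi_I|_1\le\ell^\theta\Bigl(1+\frac4{1-2^{-\theta}}
  +\frac4{1-2^{\theta-1}}\Bigr)\le40\ell^\theta.
\]
The general case follows from the definition of $|f|_\theta$. \qed

\section{A space of random variables with nonlinear coordinates}
\label{sec:space}

Put
\[
  \theta_m=\frac12+2^{-m-2},\quad p_m=\frac m{m+1},\quad
  \varepsilon_m=\frac{2^{-m}}{200},\quad
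  \gamma_m=\sum_{k=1}^m\varepsilon_k<\frac1{200}.
\]
We shall choose integers $n_0=1,n_1,n_2,\dots$. Let $Z_m=\cD^{n_m}$ with the
norm $|a|=\sum_j|a_j|_{\theta_m}$. Let $V_m=Z_0\oplus\dots\oplus Z_m$ and
$V=\bigcup_mV_m$, with the sum of these norms, again denoted by $|\cdot|$. The
algebra $\cD$ acts on $V$ by multiplication of all coordinates. The letter $u$
always denotes a dyadic rational in $[0,1]$, and $P_u$ and $Q_u$ are the
multiplications by $\chi_{[0,u)}$ and $\chi_{[u,1)}$. Let $\cH$ be the set of
nonincreasing functions in $\cD$ with values in $[0,1]$. It is the convex hull
of the functions $\chi_{[0,u)}$. By \eqref{eq:average}, the maps $P_u$, $Q_u$
and the multiplications by elements of $\cH$ are contractions for $|\cdot|$.

Apply $H_{\theta_m}$ to each coordinate of $Z_m$, and use all the resulting
numbers as coefficients of distinct members of one independent family of
standard Cauchy variables. This defines a linear map $\Gamma:V\to L^0$. The
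variable $\Gamma z$ is distributed as a standard Cauchy variable multiplied by a
number between $|z|$ and $40|z|$. A standard Cauchy variable has quasi-norm $2$
in $L^{1/2}$, so
\begin{equation}\label{eq:cauchy}
  2|z|\le\|\Gamma z\|\le80|z|,\qquad\|\Gamma z\|_p\le c_p|z|\quad(0<p<1).
\end{equation}

We now define by stages a second linear map $J:V\to L^0$, with $J=\Gamma$ on
$Z_0$. The data of stage $m\ge1$ are a vector $v_m\in V_{m-1}$, a power of two
$R\ge2$, an integer $k_0\ge R$ and a number $\delta>0$. Apply Lemma~\ref{lem:F}
with $p=p_m$ and put $n_m=n$. Realize the variables in the ranges of the $S_i$
independently of $J(V_{m-1})$. This is possible on $(0,1)$ if we reserve in
advance countably many independent nonatomic $\sigma$-algebras. Let
$I_i=[(i-1)/R,i/R)$, and for $a\in Z_m$ let $a[i]\in\R^n$ be the average of $a$
over $I_i$. By \eqref{eq:average},
\begin{equation}\label{eq:ai}
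  |a[i]|_1\le R^{\theta_m}|a|.
\end{equation}
For $a\in Z_m$ define
\begin{gather*}
  Ja=\Gamma a+\sum_{i=1}^RS_i(a[i])\,J(\chi_{I_i}v_m),\\
  f_m^u(a)=\sum_{i:\,u\notin I_i}F_i(a[i])\chi_{I_i},\qquad
  w_m^u(a)=a-f_m^u(a)v_m.
\end{gather*}
When $u=1$ no term is omitted. Let $w_0^u$ be the identity. By induction,
$J:(V_m,|\cdot|)\to L^p$ is bounded for every $m$ and every $0<p<1$.

The coordinate maps $\Lambda^u:V\to V$ are the identity on $V_0$, and
\[
  \Lambda^u(\xi'+a)=\Lambda^u\bigl(\xi'+f_m^u(a)v_m\bigr)+a
  \qquad(\xi'\in V_{m-1},\ a\in Z_m).
\]
These are homogeneous bijections of each $V_m$, and for $a_m\in Z_m$,
\begin{equation}\label{eq:coordinates}
  \Lambda^u\xi=\sum_ma_m\quad\Longleftrightarrow\quad\xi=\sum_mw_m^u(a_m).
\end{equation}
Each interval occurring in $f_m^u$ lies on one side of $u$. Hence $f_m^u$, and
by induction $\Lambda^u$, commutes with $P_u$ and $Q_u$.

\begin{lemma}\label{lem:pieces}
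Fix $m$. There is a constant $c$ such that $|\xi|\le c|\Lambda^u\xi|$ for all
$u$ and all $\xi\in V_m$. On each ball $B$ of $(V_m,|\cdot|)$ the maps
$\Lambda^u$ are uniformly equicontinuous. For every $\tau>0$ there is a finite
partition of $B$ such that
\[
  \Bigl|\Lambda^u\Bigl(\frac1k\sum_{l=1}^k\eta_l\Bigr)
  -\frac1k\sum_{l=1}^k\Lambda^u\eta_l\Bigr|\le\tau
\]
for all $u$ and $k$, whenever $\eta_1,\dots,\eta_k$ belong to the same piece.
\end{lemma}

\emph{Proof.} The first assertion follows from \eqref{eq:coordinates},
\eqref{eq:ai} and (F1). Only finitely many different maps $\Lambda^u$ occur on
$V_m$. Take a dyadic partition which refines those used at the stages
$1,\dots,m$ and on whose cells $v_1,\dots,v_m$ are constant. Let $T$ average all
coordinates over its cells. It is a bounded operator of finite rank on $V_m$.
For $1\le k\le m$ we have $f_k^u(Ta)=f_k^u(a)$, and $T$ fixes $f_k^u(a)v_k$.
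The recursion therefore gives $\Lambda^u\xi=\xi+\Psi^u(T\xi)$, where
$\Psi^u=\Lambda^u-\mathrm{id}$ is continuous on the finite-dimensional space
$T(V_m)$. This proves uniform equicontinuity. For the partition, take the
inverse images under $T$ of sufficiently small disjoint cubes covering $T(B)$.
\qed

We next choose the parameters of stage $m$, with the earlier stages and $v_m$
fixed. The order of choice is $R$, then $k_0$, then $\delta$. In the next two
proofs, $O(\delta)$ and $o(1)$ refer to $\delta\to0$. These bounds may depend on
the earlier stages, $v_m$, $R$ and $k_0$. They are uniform in all other data,
including $u$ and the objects supplied by Lemma~\ref{lem:F}.

\begin{lemma}\label{lem:stage}
One can choose $R$ so that, for each $k_0\ge R$ and all sufficiently small
$\delta$, the following hold for $a\in Z_m$.
\begin{enumerate}
\item[(1)] $\|Jw_m^u(a)-\Gamma a\|_{p_m}\le\varepsilon_m|a|$ for every $u$.
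\item[(2)] $\|J((f_m^1(ha)-hf_m^1(a))v_m)\|\le\varepsilon_m|a|$ for every
$h\in\cH$.
\item[(3)] If $a=(\lambda_jh_j)_j$, where $h_j\in\cH$, $\lambda_j\ge0$ and
$\sum_j\lambda_j=1$, then $\|J((f_m^1(a)-h)v_m)\|\le1$ for some $h\in\cH$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Write $v=v_m$, $\theta=\theta_m$ and $\theta'=\theta_{m-1}$. The
coordinates of $v$ are step functions, so there is $c$ with
\begin{equation}\label{eq:fv}
  |fv|\le c|f|_{\theta'},\qquad\|J(fv)\|_{p_m}\le c|f|_{\theta'}
  \qquad(f\in\cD).
\end{equation}
Since $\theta<\theta'$, we can choose $R$ with
$4cR^{\theta-\theta'}\le\varepsilon_m$.

For (1), we have
\[
  Jw_m^u(a)-\Gamma a=\sum_i\bigl(S_i(a[i])-F_i(a[i])\bigr)J(\chi_{I_i}v)
  +\sum_{i:\,u\in I_i}F_i(a[i])J(\chi_{I_i}v).
\]
By independence, (F2) and \eqref{eq:ai}, the first sum has quasi-norm
$O(\delta)|a|$ in $L^{p_m}$. The second has at most one term, whose quasi-norm
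is at most $cR^{\theta-\theta'}|a|\le\varepsilon_m|a|/4$.

For (2), let $t_i$ be the largest value and $\omega_i$ the oscillation of $h$ on
$I_i$. Then $\sum_i\omega_i\le1$. Monotonicity gives
$|(t_i-h)\chi_{I_i}|_{\theta'}\le\omega_iR^{-\theta'}$. By \eqref{eq:average},
the vector $d_i=(ha)[i]-t_ia[i]$ satisfies $|d_i|_1\le\omega_iR^\theta|a|$.
Property (F3) for two terms gives
\[
  f_m^1(ha)-hf_m^1(a)=\sum_i\bigl(F_i(a[i])(t_i-h)+F_i(d_i)
  +O(\delta)|a|\bigr)\chi_{I_i},
\]
where each error is a scalar. The norm $|\cdot|_{\theta'}$ of this function is
at most $(2R^{\theta-\theta'}+O(\delta))|a|$. Now use \eqref{eq:fv}.

In (3) we have $a[1]\ge\dots\ge a[R]\ge0$ coordinatewise and $|a[1]|_1\le1$.
Write $a[i]=\sum_{l=i}^Rb_l$ with $b_l\ge0$, and put
$h=\sum_i\bigl(\sum_{l=i}^RF_i(b_l)\bigr)\chi_{I_i}$. By (F1), $h\in\cH$. Since
$k_0\ge R$, (F3) gives $|f_m^1(a)-h|_{\theta'}\le R\delta$, and \eqref{eq:fv}
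applies again. \qed

The following property says that one can average completely to the left of $u$
without causing any nonlinear change of coordinates to the right of $u$. The
copies in it need not be independent.

\begin{definition}\label{def:sampling}
The space $V_m$ has the \emph{sampling property} if there is a positive integer
$N_m$ for which the following holds. Let $u<1$ and let $\xi$ be a random vector
in $V_m$. Assume that $|Q_u\Lambda^u\xi|\le1$ everywhere and that
$|P_u\Lambda^uy|\le1$ for every mean $y$ of $N_m$ values of $\xi$. Then there
are copies $\xi_1,\dots,\xi_{N_m}$ of $\xi$, on one probability space, whose
mean $\bar\xi$ satisfies
\begin{gather}
  \Bigl|Q_u\Lambda^u\bar\xi-\frac1{N_m}\sum_lQ_u\Lambda^u\xi_l\Bigr|
  \le\gamma_m\quad\text{everywhere},\label{eq:right}\\
  \bigl|\E P_u\Lambda^u\bar\xi-P_u\Lambda^u(\E\xi)\bigr|\le\gamma_m.
  \label{eq:left}
\end{gather}
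\end{definition}

The space $V_0$ has this property with $N_0=1$, since $\Lambda^u$ is the
identity there.

\begin{lemma}\label{lem:sampling}
Suppose that $V_{m-1}$ has the sampling property, and fix $v_m$ and $R$. If
$k_0$ is sufficiently large and $\delta$ is then sufficiently small, $V_m$ has
the sampling property.
\end{lemma}

\emph{Proof.} Write $N,v,f,\Lambda,P,Q$ for
$N_{m-1},v_m,f_m^u,\Lambda^u,P_u,Q_u$. For $y=y'+b$ with $y'\in V_{m-1}$ and
$b\in Z_m$, put $\pi y=y'+f(b)v$. Thus $\Lambda y=\Lambda\pi y+b$.

If $|\Lambda y|\le2$, then $|b|\le2$, and Lemma~\ref{lem:pieces} for $V_{m-1}$
bounds $|\pi y|$. By (F1), \eqref{eq:ai} and \eqref{eq:fv} we also have
$|f(b)v|\le cR^2|b|$, so $|y'|$ is bounded. Consequently there is a ball $B$ of
$V_{m-1}$ about zero, independent of $u$, $k_0$ and $\delta$, which contains the
image under $\pi$ of the convex hull of $\{y\in V_m:|\Lambda y|\le2\}$. It is
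convex and invariant under $P$ and $Q$, so it contains all points at which we
use the uniform continuity of $\Lambda$ below. Partition $B$ as in
Lemma~\ref{lem:pieces} with $\tau=\varepsilon_m/4$, and let $L$ be the number of
pieces. Take $k_0\ge\max\{R,L,N\}$ and put $N_m=Nk_R$.

Let $u$ and $\xi=\xi'+a$ be as in Definition~\ref{def:sampling}. Then
$|\Lambda\xi|\le2$. Let $s$ be the index with $u\in I_s$, and put $k=k_s$.
Choose a piece of $B$ at random according to the law of $\pi\xi$. Then draw
$\xi^1,\dots,\xi^k$ independently from the law of $\xi$ conditioned on $\pi\xi$
lying in that piece. We call $(\xi^1,\dots,\xi^k)$ a block. Each $\xi^j$ is a
copy of $\xi$. Let $\zeta$ be the mean of the block, let $a^j$ and $b$ be the
components of $\xi^j$ and $\zeta$ in $Z_m$, and put $\eta=\pi\zeta$. We need
three estimates.

First,
\[
  \eta=\frac1k\sum_j\pi\xi^j+\Bigl(f(b)-\frac1k\sum_jf(a^j)\Bigr)v.
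\]
For $i>s$ we have $k\le k_{i-1}$, so by (F3) the image of the last term under
$Q$ is $O(\delta)$. The vectors $\pi\xi^j$ lie in one piece. Since $\Lambda$
commutes with $Q$, Lemma~\ref{lem:pieces} gives, for every block,
\begin{equation}\label{eq:A}
  \Bigl|Q\Lambda\eta-\frac1k\sum_jQ\Lambda\pi\xi^j\Bigr|\le\tau+o(1).
\end{equation}

Second, for $i<s$ we have $k\ge k_i$. Let $q_1,q_2,\dots$ be the nonzero
probabilities of the pieces and $\beta_1,\beta_2,\dots$ the corresponding
conditional expectations of $a[i]$. Apply (F4) within each piece, and then (F3)
to at most $L$ terms. In view of \eqref{eq:ai} and homogeneity, we obtain
\[
  \E F_i(b[i])=\sum_tq_tF_i(\beta_t)+O(\delta)=F_i(\E a[i])+O(\delta).
\]
As $\E\eta-\pi(\E\xi)=(\E f(b)-f(\E a))v$, this gives
$P\E\eta=P\pi(\E\xi)+O(\delta)$. Since $\Lambda$ commutes with $P$,
\begin{equation}\label{eq:B}
  P\Lambda(\E\eta)=P\Lambda\pi(\E\xi)+o(1).
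\end{equation}

Third, $N\le k_0$, so (F3) applies to $N$ terms for every $i$. For any values
$\zeta_1,\dots,\zeta_N$ of $\zeta$, the image of their mean under $\pi$ is
therefore within $O(\delta)$ of the mean of their images. Hence
\begin{equation}\label{eq:C}
  \Lambda\pi\Bigl(\frac1N\sum_l\zeta_l\Bigr)
  =\Lambda\Bigl(\frac1N\sum_l\pi\zeta_l\Bigr)+o(1).
\end{equation}

The mean of the $\zeta_l$ is a mean of $N_m$ values of $\xi$, because $Nk$
divides $N_m$. Thus \eqref{eq:C} and the assumption on $\xi$ give
$|P\Lambda y|\le1+o(1)$ for every mean $y$ of $N$ values of $\eta$. By
\eqref{eq:A}, $|Q\Lambda\eta|\le1+\tau+o(1)$. For small $\delta$ we can therefore
apply the sampling property of $V_{m-1}$ to $\eta/(1+2\tau)$. By homogeneity it
gives copies $\eta_1,\dots,\eta_N$ of $\eta$ for which \eqref{eq:right} and
\eqref{eq:left} hold with error $(1+2\tau)\gamma_{m-1}$.

Given these copies, choose for each $l$ a block $(\xi_l^1,\dots,\xi_l^k)$ from
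the conditional law of a block given $\eta=\eta_l$. Each of these blocks has the
original law, so all $Nk$ vectors $\xi_l^j$ are copies of $\xi$. Repeat each of
them $k_R/k$ times. We check \eqref{eq:right} and \eqref{eq:left} for the
resulting $N_m$ copies. The components in $Z_m$ of both differences vanish,
since that component of $\Lambda$ is linear. By \eqref{eq:C}, the component of
$\Lambda\bar\xi$ in $V_{m-1}$ is $\Lambda(N^{-1}\sum_l\eta_l)+o(1)$. Apply the
estimates for the $\eta_l$, followed by \eqref{eq:A} in the case of
\eqref{eq:right} and by \eqref{eq:B} in the case of \eqref{eq:left}. Both errors
are at most
\[
  (1+2\tau)\gamma_{m-1}+\tau+o(1)\le\gamma_{m-1}+4\tau=\gamma_m
\]
when $\delta$ is small. \qed

Carry out all the stages according to Lemmas~\ref{lem:stage}
and~\ref{lem:sampling}. Call an element of $V$ rational if its coordinates take
rational values. Each $V_m$ has countably many rational elements. By a diagonal
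enumeration we arrange that every rational element of $V$ occurs as some $v_m$.

\begin{proposition}\label{prop:norm}
For all $\xi\in V$, all $u$ and all $h\in\cH$,
\begin{equation}\label{eq:norm}
  |\Lambda^u\xi|\le\|J\xi\|\le100|\Lambda^u\xi|,\qquad
  \|J(h\xi)\|\le100\|J\xi\|.
\end{equation}
The topologies of the spaces $L^p$, $0\le p<1$, coincide on $J(V)$.
\end{proposition}

\emph{Proof.} Let $\Lambda^u\xi=\sum_ma_m$. By \eqref{eq:coordinates},
\begin{equation}\label{eq:expansion}
  J\xi=\Gamma\Lambda^u\xi+\sum_{m\ge1}\bigl(Jw_m^u(a_m)-\Gamma a_m\bigr).
\end{equation}
Lemma~\ref{lem:stage}(1) and the Cauchy--Schwarz inequality bound the quasi-norm
of the sum by
$(\sum_m(\varepsilon_m|a_m|)^{1/2})^2\le|\Lambda^u\xi|/200$. Together with
\eqref{eq:cauchy} and \eqref{eq:triangle}, this proves the first two
inequalities. Now take $u=1$. We have
\[
  hw_m^1(a_m)=w_m^1(ha_m)+\bigl(f_m^1(ha_m)-hf_m^1(a_m)\bigr)v_m.
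\]
Parts (1) and (2) of Lemma~\ref{lem:stage} give in the same way
$\|J(h\xi)-\Gamma(h\Lambda^1\xi)\|\le|\Lambda^1\xi|/50$. Hence
$\|J(h\xi)\|\le100|\Lambda^1\xi|\le100\|J\xi\|$.

Fix $0<p<1$. In \eqref{eq:expansion}, a term with $p_m\ge p$ has quasi-norm at
most $\varepsilon_m|a_m|$ in $L^p$. Each of the finitely many other terms is
bounded by a constant times $|a_m|$. As $\sum_m\varepsilon_m^p<\infty$, we get
$\|x\|_p\le c_p'\|x\|$ on $J(V)$. For $x\ne0$ in $J(V)$, H\"older's inequality
gives
\[
  \tfrac12\|x\|^{1/2}\le\|x\|_{3/4}^{1/2}\,\mu\{|x|>\|x\|/4\}^{1/3}.
\]
The last measure is therefore bounded below by a positive constant. Thus
convergence to zero in measure implies convergence in $L^{1/2}$, and hence in
every $L^p$ with $p<1$. \qed

By \eqref{eq:norm}, $J$ is injective. We identify $V$ with $J(V)$ and let $X$ be
its closure. By completeness this closure, with its topology, is the same in all
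the spaces $L^p$, $0\le p<1$. The action of $\cD$ extends to $X$, with
\begin{equation}\label{eq:multipliers}
  \|hx\|\le100\|x\|\quad(h\in\cH),\qquad\|\chi_Ix\|\le400\|x\|
\end{equation}
for all intervals $I$, since $\chi_I$ is a difference of two elements of $\cH$.
This action is the one inherited from $V$; it is not pointwise multiplication of
random variables. The rational elements of $V$ are dense in $X$.

\section{Compact convex sets in a space without needlepoints}\label{sec:proofs}

We first express the sampling property in terms of the quasi-norm.

\begin{proposition}\label{prop:split}
Let $G\subset V$ be finite and nonempty, and let $u<1$. There is $y\in\co G$
such that
\[
  \|P_uy\|\ge\frac1{200}\max_{x\in\co G}\|P_ux\|,\qquad
  \|Q_uy\|\le200\max_{g\in G}\|Q_ug\|.
\]
\end{proposition}

\emph{Proof.} Denote the two maxima by $\alpha$ and $\beta$, and let the first
be attained at $x$. If $\alpha=0$ take any $y\in G$, and if $\beta=0$ take
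$y=x$. Otherwise we apply $\alpha^{-1}P_u+\beta^{-1}Q_u$ to $G$ and assume that
$\alpha=\beta=1$. Choose $m$ with $G\subset V_m$ and a random vector $\xi$ in
$G$ with $\E\xi=x$. Since $\Lambda^u$ commutes with $P_u$ and $Q_u$,
\eqref{eq:norm} shows that $\xi$ satisfies the assumptions of
Definition~\ref{def:sampling} and that $|P_u\Lambda^ux|\ge1/100$. By
\eqref{eq:left} and convexity of the norm $|\cdot|$, some value $y$ of $\bar\xi$
has $|P_u\Lambda^uy|\ge1/200$. By \eqref{eq:right}, $|Q_u\Lambda^uy|\le2$.
Another application of \eqref{eq:norm} gives both inequalities. \qed

\emph{Proof of Theorem~\ref{thm:flat}.} Both sides of \eqref{eq:flat} depend
continuously on the members of $G$, so we may assume that $G\subset V$.
Normalize the left side to be one, and let it be attained at $x$. Let $\kappa$ be
the expression in parentheses. In this proof $C$ denotes constants depending
only on $d$.

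Put $t=1/(2d+2)$. As in \eqref{eq:fv}, $\|\chi_Ix\|\to0$ uniformly as
$\mu(I)\to0$. Take a dyadic partition with $\|\chi_Ix\|^{1/2}\le t$ for all its
cells $I$. Group consecutive cells from the left, closing a group $W$ as soon as
$\|\chi_Wx\|^{1/2}\ge t$. A closed group has $\|\chi_Wx\|^{1/2}\le2t$. After
$j\le d$ groups, the remaining interval $W'$ therefore has
$\|\chi_{W'}x\|^{1/2}\ge1-2jt\ge2t$. We obtain
$0=u_0<u_1<\dots<u_{d+1}=1$ such that the intervals $W_i=[u_{i-1},u_i)$ satisfy
$\|\chi_{W_i}x\|\ge t^2$.

For $i\le d$ apply Proposition~\ref{prop:split} to $Q_{u_{i-1}}G$ and $u=u_i$.
Write the resulting point as $Q_{u_{i-1}}y_i$ with $y_i\in\co G$, and put
$y_{d+1}=x$. With \eqref{eq:multipliers} we get
\begin{equation}\label{eq:triangular}
  \|\chi_{W_i}y_i\|\ge\frac{t^2}{200},\qquad
  \|\chi_{W_j}y_i\|\le
  \begin{cases}C\kappa,&j>i,\\400,&j<i.\end{cases}
\end{equation}
Each $y_i$ is within $\kappa$ of a point of $E$, and these $d+1$ points are
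linearly dependent. Hence there are scalars with $\max_i|s_i|=1$ and
$\|\sum_is_iy_i\|\le C\kappa$. Applying $\chi_{W_j}$ and using
\eqref{eq:triangular}, we find
\[
  |s_j|\le C\Bigl(\kappa+\sum_{i>j}|s_i|\Bigr)\qquad(1\le j\le d+1).
\]
Downward induction on $j$ gives $1\le C\kappa$, which is \eqref{eq:flat}. \qed

For a finite family $G$ in $X$ put $D(G)=\co\bigcup_{g\in G}\cH g$. The convex
set $\cH x$, which contains $0$ and $x$, takes the place of the segment $[0,x]$.

\begin{lemma}\label{lem:curved}
Every set $D(G)$ is totally bounded. For each $x\in X$ and $\varepsilon>0$ there
is a finite family $G\subset\varepsilon B_X$ with arithmetic mean $x$ such that
$D(G)\subset\cH x+\varepsilon B_X$.
\end{lemma}

\emph{Proof.} As in the proof of Lemma~\ref{lem:stage}(2), each $h\in\cH$ is
within $2^{-r\theta}$ in $|\cdot|_\theta$ of an element of $\cH$ which is
constant on the dyadic intervals of length $2^{-r}$. Thus $\cH$ is totally
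bounded for each $|\cdot|_\theta$, and $\cH x$ is totally bounded for $x\in V$.
By \eqref{eq:multipliers} this extends to all $x\in X$. The convex hull of
finitely many totally bounded convex sets is totally bounded, which proves the
first assertion.

Let $x'$ be a rational element of $V$ and $A$ a positive integer. Choose $m$
with $v_m=Ax'$, and regard $e_j$ and $\bar e$ as constant functions in $Z_m$.
By (F1), $e_j=w_m^1(e_j)$ and $\bar e-v_m=w_m^1(\bar e)$. By \eqref{eq:norm}
these vectors have quasi-norm at most $100$. A point of
$D(\{e_1,\dots,e_{n_m}\})$ is a vector $a$ as in Lemma~\ref{lem:stage}(3), and
$|a|\le1$. For the function $h$ given there,
\[
  \|a-hv_m\|=\|w_m^1(a)+(f_m^1(a)-h)v_m\|\le121.
\]
Thus the family $G'=(e_j/A)_j$ lies in $(100/A)B_X$, its mean is within $100/A$
of $x'$, and $D(G')\subset\cH x'+(121/A)B_X$. Let $z$ be the difference between
$x$ and this mean, and put $G=G'+z$. Since $\cH$ is convex,
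$D(G)\subset D(G')+\cH z$. By \eqref{eq:multipliers}, $G$ is as required when
$x'$ is close to $x$ and $A$ is large. \qed

\emph{Proof of Theorem~\ref{thm:main}.} If $x\in\mathcal N(X)$, apply
\eqref{eq:flat} to $G_\varepsilon$ and $E=\R x$. The mean of $G_\varepsilon$ has
quasi-norm at most $2C_1\varepsilon$ and tends to $x$, so $x=0$. On the other
hand, the absolutely convex hull of a family $G$ lies in $D(G)-D(G)$. Hence
Lemma~\ref{lem:curved} gives $\mathcal A(X)=X$.

For the compact sets we follow Roberts's iteration \cite{Ro77,KPR84}. Let
$x\ne0$ and $G_0=\{x\}$. Given a finite family $G_k$ with $r_k$ members, apply
Lemma~\ref{lem:curved} to each member with $\varepsilon=4^{-k}r_k^{-2}$. Call
the resulting vectors its children, and let $G_{k+1}$ consist of all these
children. If $A$ is a nonempty subfamily of $G_k$ and $A'$ is the family of its
children, then
\begin{equation}\label{eq:iteration}
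  D(A)\subset D(A')\subset D(A)+4^{-k}B_X.
\end{equation}
The first inclusion holds because each vector is the mean of its children. For
the second, group a convex combination according to parents and use
\eqref{eq:triangle}.

Let $K(A)$ be the closure of $D(A)\cup D(A')\cup D(A'')\cup\cdots$. By
\eqref{eq:iteration} and Lemma~\ref{lem:curved} it is convex and totally
bounded, hence compact. If $g\in G_k$ and $k\ge1$, then
$\|g\|^{1/2}\le2^{1-k}$. By \eqref{eq:multipliers} and \eqref{eq:iteration},
\[
  \|y\|^{1/2}\le11\cdot2^{1-k}\qquad(y\in K(\{g\})).
\]
The convex hull of finitely many compact convex sets is compact, so for every
$k$,
\[
  K_0:=K(G_0)=\co\bigcup_{g\in G_k}K(\{g\}).
\]
An extreme point of $K_0$ belongs to one of these sets $K(\{g\})$ for every
$k$, and must therefore be zero. Finally let $K=\co(K_0\cup-K_0)$. This set is
compact and absolutely convex, and it contains $x$. An extreme point of $K$
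would be extreme in $K_0$ or in $-K_0$, and hence zero. But zero is the midpoint
of $x$ and $-x$. So $K$ has no extreme points. \qed

\section{A rigid compact convex set}\label{sec:rigid}

For Theorem~\ref{thm:rigid} we repeat the definitions of
Section~\ref{sec:space} with $\cD$ replaced by the constants and with $R=1$ and
$u=1$. Thus $Z_m=\ell_1^{n_m}$, the map $\Gamma$ sends the unit vectors to
independent standard Cauchy variables, and for $a\in Z_m$, $m\ge1$,
\[
  Ja=\Gamma a+(Sa)Jv_m,\qquad w_m(a)=a-F(a)v_m.
\]
Here $S$ and $F$ come from Lemma~\ref{lem:F} with $p=p_m$, $R=1$ and $k_0=N_m$,
where the integer $N_m$ is specified below. By (F2) and independence we can take
$\delta$ so small that $\delta\|Jv_m\|\le1$ and
\begin{equation}\label{eq:scalar-error}
  \|Jw_m(a)-\Gamma a\|_{p_m}\le
  \frac{\varepsilon_m|a|}{\max\{N_m,n_0,\dots,n_{m-1}\}}.
\end{equation}
We again identify $V$ with $J(V)$. Since now $\|\Gamma z\|=2|z|$, the proof of
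Proposition~\ref{prop:norm} gives
\begin{equation}\label{eq:scalar-norm}
  \sum_m|a_m|\le\Bigl\|\sum_mw_m(a_m)\Bigr\|\le4\sum_m|a_m|,
\end{equation}
and shows that the topologies of $L^p$, $0\le p<1$, coincide on the closure $Y$
of $V$.

The space $V_{m-1}$ is finite-dimensional. We choose $N_m$ so that every point
in the convex hull of a subset of its $\|\cdot\|$-unit ball is within distance
one of a mean of $N_m$ elements of that subset. This is possible by
Carath\'eodory's theorem and rounding of the coefficients.

It remains to specify $v_m$. We construct vectors called nodes, starting with
the unit vector of $Z_0$. At stage $m$ select an earlier node $z_m$, in such a
way that every node is selected infinitely often. Put $v_m=4^{m+2}z_m$ and
introduce the row of new nodes
\[
  y_{m,j}=z_m+4^{-m-2}(e_j-\bar e)\qquad(1\le j\le n_m),
\]
where $e_j,\bar e\in Z_m$. We call them children of $z_m$. They are linearly
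independent and their mean is $z_m$. Let $K$ be the closed absolutely convex
hull of all the nodes.

\emph{Compactness and absence of extreme points.} For $|\lambda|_1\le1$,
\begin{equation}\label{eq:row}
  \sum_j\lambda_jy_{m,j}=F(\lambda)z_m
  +4^{-m-2}\Bigl(w_m(\lambda)-\Bigl(\sum_j\lambda_j\Bigr)w_m(\bar e)\Bigr).
\end{equation}
By \eqref{eq:scalar-norm} the last term has quasi-norm at most $4^{-m}$. In
particular $\|y_{m,j}\|\le4^{-m}$. If $M$ is an absolutely convex set containing
$z_m$, then \eqref{eq:row} places the absolutely convex hull of $M$ and row $m$
in $M+4^{-m}B_Y$. Hence $K$ is compact.

Fix $m$. For a node $y$ introduced by stage $m$, let $L_y$ be the closed
absolutely convex hull of $y$, its children introduced after stage $m$, and all
their descendants. By the preceding observation, $L_y$ is within $4^{-m}$ of
$[-y,y]$. The set $K$ is the convex hull of these finitely many compact convex
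sets, so an extreme point of $K$ belongs to one of them. The union of the
segments $[-y,y]$ over all nodes is closed, since the nodes tend to zero.
Letting $m\to\infty$, we see that an extreme point lies on one of these
segments, and so equals $\pm y$ for a node $y$. This is impossible, as $y$ is
the mean of a row of distinct children.

\emph{Rigidity.} Let $T:K\to Y$ be continuous and affine. We may assume that
$T0=0$. Fix a node $z$, and let $m$ tend to infinity through the stages with
$z_m=z$. If $\lambda$ is a mean of $N_m$ unit vectors, then
$|F(\lambda)|\le\delta$ by (F1) and (F3). By \eqref{eq:row}, the means of $N_m$
elements of row $m$ tend uniformly to zero, and hence so do their images.
Approximating the vectors $Ty_{m,j}$, we find $x_1,\dots,x_{n_m}\in V$ and
numbers $s=s_m>0$ tending to zero such that
\[
  \Bigl\|Tz-\frac1{n_m}\sum_jx_j\Bigr\|\le s
\]
and every mean of $N_m$ of the $x_j$ has quasi-norm at most $s$. In particular
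$\|x_j\|\le s$. Split the expansion of $x_j$ in the maps $w_k$ as
\[
  x_j=x_j'+w_m(a_j)+x_j'',
\]
where $x_j'$ contains the terms with $k<m$ and $x_j''$ those with $k>m$. By
\eqref{eq:scalar-norm}, $\|x_j'\|\le4s$ and $|a_j|\le s$. The constants in the
estimates below are absolute.

The set $\Omega=\{\Gamma\xi:\xi\in V,\ |\xi|\le s\}$ is convex, and its elements
have quasi-norm at most $2s$. By \eqref{eq:scalar-error}, each $x_j''$ is within
$s/n_m$ of $\Omega$, and each $w_m(a_j)$ is within $s/N_m$ of $\Omega$. By
\eqref{eq:triangle}, every convex combination of the $x_j''$ and every mean of
$N_m$ of the $w_m(a_j)$ has quasi-norm $O(s)$. The same is then true of every
mean of $N_m$ of the $x_j'$. By the choice of $N_m$, it is true of
$n_m^{-1}\sum_jx_j'$ as well. Finally,
\[
  \frac1{n_m}\sum_jw_m(a_j)\in w_m\Bigl(\frac1{n_m}\sum_ja_j\Bigr)+\R z,
\]
and the first term on the right has quasi-norm at most $4s$. We conclude that
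$\dist(Tz,\R z)=O(s_m)$. Thus $Tz=\lambda_zz$ for a scalar $\lambda_z$.

A node is the mean of each of its rows of children, and each row is linearly
independent. Hence a node and its children have the same scalar. All nodes
descend from the first one, so there is a single $\lambda$ with $Tz=\lambda z$
for all nodes $z$. Since $T$ is affine and continuous and $T0=0$, it follows
that $Tx=\lambda x$ on $K$. This proves Theorem~\ref{thm:rigid}. \qed

In particular, the only affine homeomorphisms of $K$ onto itself are
$x\mapsto\pm x$, and the only images of continuous affine retractions of $K$ are
its points and $K$ itself.

\end{document}
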